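\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\lang}{\ensuremath{\mathsf{MATLANG}}\xspace}
\newcommand{\sumLang}{\ensuremath{\mathsf{sum}\text{-}\mathsf{MATLANG}}\xspace}
\newcommand{\conjLang}{\ensuremath{\mathsf{conj}\text{-}\mathsf{MATLANG}}\xspace}
\newcommand{\qhLang}{\ensuremath{\mathsf{qh}\text{-}\mathsf{MATLANG}}\xspace}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\ms}{\mathbf{s}}
\newcommand{\db}{\mathit{db}}
\newcommand{\at}{\mathit{at}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Bad}{\mathrm{Bad}}
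\newcommand{\Pat}{P\u{a}tra\c{s}cu\xspace}

\title{Enumeration and Updates for Conjunctive and Linear Algebra Queries Without Hardness Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Data analytics systems must keep the results of relational queries and linear algebra programs current while their inputs change. Among conjunctive queries without self-joins, the q-hierarchical ones admit constant update time and constant enumeration delay, and the Online Matrix-Vector conjecture implies that no others do. In this paper we prove this dichotomy without any conjecture. Over every non-trivial commutative semiring, if a self-join-free query is not q-hierarchical, then constant update time forces delay $N/(\log N)^{O(1)}$ on databases of size $N$. The bound holds in the cell-probe model and allows amortization, bounded error and unlimited working memory during enumeration. For zero-error algorithms over semirings such as the Booleans, the reals and the tropical semiring, the delay is still $N^{1-o(1)}$ when updates take time $o(\log^{3/2}N/(\log\log N)^2)$. The optimality of the q-hierarchical fragment of MATLANG becomes unconditional as a consequence. We also obtain unconditional classifications for programs with matrix addition or repeated matrices when entries of the result can be looked up.
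\end{abstract}

\section{Introduction}

The matrices processed in data analytics are usually large and sparse, and they change a few entries at a time. Recomputing a linear algebra program after each change is wasteful. The ideal alternative is a data structure that absorbs each update in constant time and can list the nonzero entries of the result with constant delay.

For conjunctive queries (CQs), Berkholz, Keppeler and Schweikardt~\cite{BKS17} showed that such a structure exists for every \emph{q-hierarchical} query; see also~\cite{IUV17}. They also showed that no other self-join-free query has one, unless the Online Matrix-Vector (OMv) conjecture~\cite{HKNS15} fails. Mu\~noz, Riveros and Vansummeren~\cite{MRV26} carried both halves over to semirings and to the matrix language \lang, where they identified the corresponding fragment \qhLang.

In this work we ask whether the dichotomy is true regardless of OMv. The question has become more pressing since the 3SUM and APSP hypotheses, and several hinted variants of OMv, were refuted~\cite{AV26}. One cannot settle it by proving OMv in the cell-probe model, the standard model for unconditional data structure bounds, because OMv is false there~\cite{LW17}.

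The main obstacle is the product $\mE\cdot\ms$ of a matrix and a vector, that is, the query
\begin{equation}\label{eq:mv}
H(x)\gets \exists y.\ E(x,y)\wedge S(y).
\end{equation}
Cell-probe bounds for this product over the Booleans concern algorithms that return a \emph{specified} entry. An enumeration algorithm chooses its own order and may spread its work over the whole output. Our approach is to make the output so short that the work must be done by the updates. We use a matrix with few rows, partition its columns into classes, and load each class in turn into the vector. The resulting products solve one large instance of set disjointness. Our contributions are the following, where $N$ bounds the size of the database and words have $\Theta(\log N)$ bits.
\begin{enumerate}
\item For every semiring and every self-join-free CQ that is not q-hierarchical, update time $t_u$ forces delay $N/(\log N)^{O(t_u)}$. This proves the dichotomy of~\cite{BKS17} unconditionally. It also removes both OMv and the zero-sum-freeness assumption from the dynamic lower bounds of~\cite{MRV26}.
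\item For zero-error algorithms, over semirings in which no nonempty sum of ones vanishes, the delay is $N^{1-o(1)}$ whenever $t_u=o(\log^{3/2}N/(\log\log N)^2)$. Hence the dichotomy survives when updates may take logarithmic time. This matters for algorithms that use search trees, and for semirings such as the tropical one, where q-hierarchical queries already incur a logarithmic cost~\cite{WH26}.
\item We classify the sums of CQs with self-joins, and thus the \sumLang queries, whose entries can be looked up in constant time under constant-time updates. Over $\bbB$ and $\bbN$ we also classify all conjunctive \lang queries that support updates, lookups and enumeration in constant time, with no side condition on the query.
\end{enumerate}
Over $\bbB$, an acyclic CQ can be enumerated from scratch with delay $O(N)$~\cite{BDG07}. For these queries our delay bounds are therefore optimal up to a factor $N^{o(1)}$. We do not recover the polynomial lower bound on $\max\{t_u,\text{delay}\}$ that OMv implies.

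Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:main} states the main theorem and reduces it to a problem on Boolean matrices. Sections~\ref{sec:bounded} and~\ref{sec:zero} prove two lower bounds for that problem. Section~\ref{sec:sums} treats addition and repeated matrices, and Section~\ref{sec:concl} lists open questions.

\subsection{Related work.}
The dichotomies for unions of CQs under updates~\cite{BKS18} and for insert-only maintenance over semirings~\cite{CDOZ26,WH26} also rest on hardness conjectures.

The closest unconditional results concern \Pat's multiphase problem~\cite{Pat10}. Clifford, Gr{\o}nlund and Larsen~\cite{CGL15} showed that very fast queries force slow updates. Ko~\cite{Ko26a,Ko26b,Ko26c} recently proved an $\Omega((\log N/\log\log N)^2)$ bound on the maximum of update and query time. By standard reductions this bound applies to lookups in~\eqref{eq:mv} and to self-join-free CQs that are not even hierarchical. As a bound on the maximum, it is higher than ours in those cases. It does not apply to the enumeration of~\eqref{eq:mv}, and it does not give a polynomial bound on the delay.

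\Pat and Thorup~\cite{PT11} proved a threshold similar to our first one for dynamic connectivity, where sufficiently fast updates force almost linear query time. Section~\ref{sec:bounded} uses \Pat's blocked lopsided disjointness instance, together with his observation that addresses become cheap when many probes are described together~\cite{Pat11}. Its direct sum argument follows~\cite{BJKS04,BBCR13}.

Section~\ref{sec:zero} builds on the chronogram method~\cite{FS89,Lar12}. The use of low-degree polynomials to deal with cells that may or may not have been overwritten is due to Larsen, Weinstein and Yu~\cite{LWY20}, and it is the source of the exponent $3/2$. Correlating with an auxiliary function is the idea of the generalized discrepancy method~\cite{She11}. Spreading a sparse disjointness instance over all epochs also occurs in~\cite{Ko26a,Ko26c}. Those proofs need the queried set to have more entropy than the transcript of a query, which fails in our setting.

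\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Logarithms and the entropy $H(\cdot)$ are binary.

\paragraph{Semirings.}
All semirings are commutative and satisfy $0\neq1$. For $c\in\bbN$, let $c\cdot 1$ be the sum of $c$ ones. The set $\{c\in\bbN\mid c\cdot1=0\}$ is closed under sums and nonnegative differences. It therefore equals $q\bbN$ for some $q\ne1$, the \emph{characteristic}. Characteristic zero is exactly the assumption of~\cite{MRV26} that the subsemiring generated by $0$ and $1$ is zero-sum free. It holds for the Booleans $\bbB$, for $\bbN$ and $\mathbb R$, and for the tropical semiring. A semiring is \emph{sum-maintainable}~\cite{MRV26} if the sum of a multiset can be maintained in constant time per insertion and deletion. Examples are $\bbB$, $\bbN$ and all rings.

\paragraph{Conjunctive queries.}
A CQ has the form $H(\bar x)\gets\exists\bar y.\,e_1\wedge\dots\wedge e_r$ with relational atoms $e_i$. The variables in $\bar x$ are \emph{free} and the others are \emph{quantified}. Unless stated otherwise, each variable occurs in an atom. The query is \emph{self-join free} if no relation symbol is repeated.

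A database over a semiring $\cK$ is a finite set of tuples with nonzero annotations in $\cK$. A \emph{homomorphism} maps the variables to data values so that every atom becomes a tuple of the database. The \emph{value} of the query at $\bar d$ is the sum, over all homomorphisms with $\bar x\mapsto\bar d$, of the product of the annotations of the atoms. The \emph{answers} are the tuples with a nonzero value.

Let $\at(v)$ be the set of atoms that contain $v$. A CQ is \emph{q-hierarchical}~\cite{BKS17} if any two sets $\at(x),\at(y)$ are nested or disjoint, and there are no free $x$ and quantified $y$ with $\at(x)\subsetneq\at(y)$. It is \emph{t-hierarchical}~\cite{BKS18} if the same holds, except that no condition is placed on pairs of free variables.

A homomorphism between CQs maps atoms to atoms and the head tuple to the head tuple. A CQ is a \emph{core} if each of its endomorphisms is an automorphism. Over $\bbB$, every CQ is equivalent to a subquery that is a core~\cite{CM77}.

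\paragraph{Matlang.}
Queries of \sumLang are built from matrices by transposition, addition, matrix product, scalar product, pointwise product and summation over canonical vectors. The fragment \conjLang omits addition. We need only two facts about these languages.
\begin{itemize}
\item Every \sumLang query is a sum of \conjLang queries. Every \conjLang query is simulated by a CQ whose atoms and head have arity at most two, and this CQ is self-join free if no matrix symbol is repeated~\cite[Section~4]{MRV26}.
\item The queries simulated by q-hierarchical CQs are, up to equivalence, those of the fragment \qhLang~\cite[Corollary~8.2]{MRV26}.
\end{itemize}
Here vectors are stored as unary relations and scalars as nullary ones. Each variable has a size symbol and ranges over the corresponding dimension; variables with size symbol $1$ are dropped. These CQs may have \emph{isolated} variables, which occur in no atom and are ignored in the hierarchy conditions. An isolated quantified variable multiplies all values by its dimension. If a query is \emph{constant-disjoint} in the sense of~\cite{MRV26}, then no isolated free variable shares its size symbol with a variable that occurs in an atom. This is the only consequence of that condition that we use.

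\paragraph{Model of computation.}
We work in the cell-probe model. The memory has $2^w$ cells of $w\ge\log N$ bits. A \emph{probe} reads a cell and may overwrite it. Only probes are charged: within one operation, computation and working memory are unlimited. The algorithm and its initial memory may depend on $N$, and each operation may know its position in the sequence. Lower bounds in this model hold for RAMs with $w$-bit words.

The database starts empty and never has more than $N$ tuples. Data values and matrix dimensions lie in $[N]$. An update inserts or deletes one tuple. The operation $\mathtt{enumerate}(j)$ returns $j$ distinct answers with their values, or all answers if there are fewer. Let $t_u$ and $t_d$ be positive integers. An algorithm has \emph{update time} $t_u$ and \emph{delay} $t_d$ if, on every fixed sequence of operations, its expected total number of probes is at most the sum of $t_u$ per update and $jt_d$ per call $\mathtt{enumerate}(j)$. Worst-case bounds in the usual sense imply this. A \emph{lookup} returns the value at a given tuple, and lookup time is defined in the same way.

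A randomized algorithm is a distribution over deterministic ones. It has \emph{zero error} if each of these is always correct. It has \emph{bounded error} if, on every fixed sequence, each operation is correct with probability at least $2/3$. Running $O(1)$ copies of an algorithm side by side multiplies its costs by a constant and increases $w$ by $O(1)$.

\paragraph{Known upper bounds.}
In upper bounds, as in~\cite{MRV26}, semiring elements, semiring operations and table lookups have unit cost. The following is essentially contained in~\cite{BKS17,BKS18,MRV26}. Appendix~\ref{app:upper} recalls the argument.

\begin{prop}\label{prop:upper}
If $\cK$ has no zero divisors, every q-hierarchical CQ can be maintained with constant delay and update time $O(\log N)$, and with constant update time if $\cK$ is also sum-maintainable. If $\cK$ is sum-maintainable, every t-hierarchical CQ can be maintained with constant update and lookup time.
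\end{prop}

\section{Lower bounds for queries that are not q-hierarchical}\label{sec:main}

Put $\kappa(N)=\log^{3/2}N/(\log\log N)^2$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $Q$ be a self-join-free CQ that is not q-hierarchical, and let $\cK$ be a semiring.
\begin{enumerate}
\item Every bounded-error algorithm for $Q$ over $\cK$ satisfies $t_d\ge N/w^{O(t_u)}$.
\item Suppose that $\cK$ has characteristic zero and $w=\Theta(\log N)$. For every $\varepsilon>0$ there is $\gamma>0$ such that, for large $N$, every zero-error algorithm with $t_u\le\gamma\kappa(N)$ has $t_d\ge N^{1-\varepsilon}$.
\end{enumerate}
\end{thm}

Together with Proposition~\ref{prop:upper}, this gives two dichotomies.

\begin{cor}
Let $Q$ be a self-join-free CQ, let $\cK$ have no zero divisors, and let $w=\Theta(\log N)$. If $\cK$ is sum-maintainable, then $Q$ admits constant update time and constant delay if and only if it is q-hierarchical. If $\cK$ has characteristic zero, then $Q$ admits a zero-error algorithm with update time $O(\log N)$ and delay $N^{1-\Omega(1)}$ if and only if it is q-hierarchical.
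\end{cor}

We derive Theorem~\ref{thm:main} in two steps. We first state two bounds for a single problem on Boolean matrices, and then reduce that problem to $Q$.

\subsection{Block emptiness.}
The $k\times n$ \emph{block emptiness problem} asks to maintain a matrix $\mE\in\{0,1\}^{k\times n}$ that is initially zero. A \emph{flip} changes one entry. A \emph{test} receives sets $Z\subseteq[k]$ and $S\subseteq[n]$, and must say ``empty'' exactly when $\mE$ vanishes on $Z\times S$. A \emph{$(t_u,t_q)$-algorithm} is charged $t_u$ per flip and $t_u|S|+t_q$ per test, in the amortized sense of Section~\ref{sec:prelim}.

\begin{prop}\label{prop:A}
There is an absolute constant $C\in\bbN$ with the following property. Let $1\le t_u\le w$, $D=Ct_u$ and $B=Cw^2$. Every bounded-error $(t_u,t_q)$-algorithm for $DB\times n$ block emptiness has $t_q>n/B^D$.
\end{prop}

\begin{prop}\label{prop:B}
Let $0<\delta<1/4$, $w=\Theta(\log N)$, $k=\lfloor N^{3\delta}\rfloor$ and $n=\lfloor N^{1-3\delta}\rfloor$. There is $\gamma>0$ such that, for large $N$, every zero-error $(t_u,t_q)$-algorithm for $k\times n$ block emptiness with $t_u\le\gamma\kappa(N)$ has $t_q>n/N^\delta$.
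\end{prop}

These are proved in Sections~\ref{sec:bounded} and~\ref{sec:zero}, respectively.

\subsection{From block emptiness to conjunctive queries.}\label{sec:encoding}
We use the encoding of~\cite{BKS17}. Take a CQ, possibly with self-joins, and variables $x,y$ such that
\begin{equation}\label{eq:pair}
\text{some atom contains both $x$ and $y$, and some atom contains $y$ but not $x$.}
\end{equation}
Data values are pairs $(v,i)$, suitably numbered, where the \emph{tag} $v$ is a variable. Let $\nu_{ij}$ map $x$ to $(x,i)$, $y$ to $(y,j)$, and every other variable $v$ to $(v,1)$. For each atom $e$, the database $\db(\mE,Z,S)$ contains the tuple $\nu_{ij}(e)$, with annotation $1$, whenever
\begin{itemize}
\item $e$ contains $x$ and $y$, and $\mE_{ij}=1$; or
\item $e$ contains $x$ but not $y$, and $i\in Z$; or
\item $e$ contains $y$ but not $x$, and $j\in S$; or
\item $e$ contains neither variable.
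\end{itemize}
Call a homomorphism \emph{straight} if it maps each variable $v$ to a value with tag $v$. A tuple determines the atom it came from. Hence the straight homomorphisms are exactly the $\nu_{ij}$ with $\mE_{ij}=1$ and $j\in S$, subject also to $i\in Z$ if some atom contains $x$ but not $y$. Without self-joins, all homomorphisms are straight.

We keep $\db(\mE,\emptyset,\emptyset)$ between operations. A flip takes $O(1)$ updates, and passing to $\db(\mE,Z,S)$ and back takes $O(k+|S|)$ updates. The numbers of tuples and of data values are at most $c_0kn$, where $c_0$ depends only on the query.

\begin{lem}\label{lem:reduction}
Let $Q$ be as in Theorem~\ref{thm:main} and let $c_0kn\le N$. A bounded-error algorithm for $Q$ yields a bounded-error $\bigl(O(t_u),O(k(t_u+t_d))\bigr)$-algorithm for $k\times n$ block emptiness. In characteristic zero, the reduction preserves zero error.
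\end{lem}
\begin{proof}
Since $Q$ is not q-hierarchical, there are $x,y$ satisfying~\eqref{eq:pair} such that either (a) some atom contains $x$ but not $y$, or (b) no such atom exists, $x$ is free and $y$ is quantified.

Assume first that the characteristic is zero, so that every homomorphism produces an answer. To perform a test, pass to $\db(\mE,Z,S)$. In case (a), the block is nonempty exactly when there is an answer, so $\mathtt{enumerate}(1)$ decides the test. In case (b) there are at most $k$ answers, one for each row with a one in a column of $S$. We call $\mathtt{enumerate}(k)$ and look for a row in $Z$.

In characteristic $q\ge2$, first replace $S$ by a uniformly random subset of $S$. In case (a), do the same with $Z$. An empty block stays empty. Suppose that $\mE_{ij}=1$ for some $(i,j)\in Z\times S$. Count the homomorphisms that agree with $\nu_{ij}$ on the head, with all coins fixed except those of $i$ and $j$. In case (a) the alternating sum of the four counts is $1$. In case (b) the coin of $j$ changes the count by $1$. So with probability at least $1/4$ the count is not divisible by $q$, and the block is found to be nonempty. We repeat this for five independent choices of the subsets, each time reducing the error of the algorithm for $Q$ to $1/100$ by a majority of $O(1)$ copies. The total error is at most $(3/4)^5+5/100<1/3$.
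\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t_u'=O(t_u)$ and $w'=w+O(1)$ be the update time and word size given by Lemma~\ref{lem:reduction}.

For (1), we may assume $t_u'\le w'$, since otherwise $w^{O(t_u)}\ge2^w\ge N$. Take $D$ and $B$ from Proposition~\ref{prop:A} for $t_u'$ and $w'$. Then $k=DB=w^{O(1)}$ and $B^D=w^{O(t_u)}$. Put $n=\lfloor N/(c_0k)\rfloor$; if $n=0$ the claim is trivial. The proposition gives $k(t_u+t_d)=\Omega(n/B^D)$. Since $t_u+t_d=O(wt_d)$, the claim follows.

For (2), assume $\varepsilon<1$ and apply Proposition~\ref{prop:B} with $\delta=\varepsilon/8$ and with $\lfloor N/c_0\rfloor$ in place of $N$. If $\gamma$ is small enough, we get $t_u+t_d=\Omega(N^{1-7\delta})$. Thus $t_d\ge N^{1-\varepsilon}$ for large $N$.
\end{proof}

\subsection{Lower bounds for \conjLang queries.}
The next statement is the unconditional form of the dynamic lower bound for \conjLang in~\cite[Section~11]{MRV26}.

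\begin{cor}
Let $\mQ$ be a constant-disjoint \conjLang query that repeats no matrix symbol. If $\mQ$ is not equivalent to a \qhLang query, then both parts of Theorem~\ref{thm:main} hold for $\mQ$.
\end{cor}
\begin{proof}
The CQ that simulates $\mQ$ is self-join free and not q-hierarchical. Give dimension $N'=\Theta(N)$ to the size symbols of the variables that occur in atoms, and dimension $1$ to all others. In characteristic $q\ge2$, choose $N'\equiv1\pmod q$. Isolated free variables now have a single value. Isolated quantified variables multiply the number of homomorphisms by a power of $N'$, which does not affect whether a value vanishes. So the proof of Lemma~\ref{lem:reduction} applies unchanged.
\end{proof}

\section{Block emptiness with bounded error}\label{sec:bounded}

In this section we prove Proposition~\ref{prop:A}. The tests will solve many small disjointness instances at once. We begin with a single instance, in which an element $i\in[B]$ is compared with a set $Y\subseteq[B]$.

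\begin{lem}\label{lem:one}
For $b\in\{0,1\}$, let $\mu^b$ be a distribution of $(i,Y,\Gamma)$ in which $(i,Y)$ is uniform subject to $|\{i\}\cap Y|=b$. Suppose that $\mu^b(\Gamma=g\mid i,Y)=\alpha_g(i)\beta_g(Y)$ for nonnegative functions $\alpha_g,\beta_g$ that do not depend on $b$. Suppose also that under $\mu^0$,
\[
H(i\mid\Gamma)\ge\tfrac{15}{16}\log B+1
\qquad\text{and}\qquad
H(Y\mid\Gamma,i)\ge B-\sqrt B/104 .
\]
Then $\mu^1(\mathcal E)\ge(\mu^0(\mathcal E)-\frac12)/6$ for every event $\mathcal E$ determined by $\Gamma$.
\end{lem}
\begin{proof}
We work under $\mu^0$. Let $\Bad(g,i)$ be the set of $j\in[B]$ with $\mu^0(j\in Y\mid g,i)\notin[\frac13,\frac23]$. For each such $j$, the indicator of $j\in Y$ has conditional entropy below $12/13$. By subadditivity, $\Ex|\Bad(\Gamma,i)|\le13\sqrt B/104=\sqrt B/8$. Hence $|\Bad(\Gamma,i)|>\sqrt B$ with probability at most $1/8$.

Let $j$ be a copy of $i$ that is conditionally independent of $i$ given $\Gamma$. Let $p$ be the probability that $j\in\Bad(\Gamma,i)$ and $|\Bad(\Gamma,i)|\le\sqrt B$. Then
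\[
H(i\mid\Gamma)=H(j\mid\Gamma,i)\le1+(1-p/2)\log B,
\]
so $p\le1/8$. Thus $j\in\Bad(\Gamma,i)$ with probability at most $1/4$, and by symmetry the same holds for $i\in\Bad(\Gamma,j)$.

It follows that pairs $(g,i)$ of total probability at least $1/2$ have a partner $j$ with $j\notin\Bad(g,i)$ and $i\notin\Bad(g,j)$. Fix such a pair. Write $\beta[\varphi]$ for the sum of $\beta_g(Y)$ over the sets $Y$ that satisfy $\varphi$. Given $(g,i)$, the probability of $Y$ is proportional to $\beta_g(Y)$ on the sets with $i\notin Y$, and likewise for $j$. Therefore
\[
\beta[i\in Y]\ \ge\ \beta[i\in Y,\ j\notin Y]\ \ge\ \tfrac12\,\beta[i\notin Y,\ j\notin Y]\ \ge\ \tfrac16\,\beta[i\notin Y].
\]
This says that $\mu^1(g,i)\ge\mu^0(g,i)/6$. Summing over the pairs that have a partner and lie in $\mathcal E$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Suppose that $t_q\le n/B^D$. Taking the majority of $O(1)$ copies, we reduce the error to $1/20$. The implied constants below do not depend on $C$.

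\paragraph{The operations.}
Index the rows by $[D]\times[B]$. There are $R=nD$ \emph{slots} $\sigma=(y,b)\in[n]\times[D]$, which we order arbitrarily. A matrix is a family $X$ of sets $X_\sigma\subseteq[B]$: column $y$ has a one in row $(b,i)$ when $i\in X_{(y,b)}$. An \emph{assignment} $a$ chooses $a_\sigma\in[B]$ for every slot. The \emph{round} for $a$ performs, for each $u\in[B]^D$, the test
\[
Z_u=\{(b,u_b)\mid b\in[D]\},\qquad S_u=\{y\mid a_{(y,b)}=u_b\text{ for all }b\}.
\]
The sets $S_u$ partition $[n]$, so a round is charged $O(t_un+B^Dt_q)=O(t_un)$. For $\sigma=(y,b)$, let $O_\sigma$ be the reply to the test whose column set contains $y$.

Under the distribution $\mu$, the pairs $(a_\sigma,X_\sigma)$ are independent and uniform subject to $a_\sigma\notin X_\sigma$. The distribution $\mu_\sigma$ is the same, except that $a_\sigma\in X_\sigma$ in slot $\sigma$. The correct value of $O_\sigma$ is ``empty'' under $\mu$ and ``nonempty'' under $\mu_\sigma$.

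Draw $X$ from $\mu$ and load it with at most $nDB$ flips. Then run $DB$ rounds, whose assignments are drawn from $\mu(\cdot\mid X)$ using independent seeds. The expected total cost is $O(t_unDB)$, so some round $r$ has expected cost $O(t_un)$. From now on, $a$ is the assignment of round $r$. Let $\omega$ consist of the randomness of the algorithm and the seeds of the earlier rounds. It is independent of $(a,X)$, and the memory before round $r$ is a function of $(\omega,X)$. We use the same function under $\mu_\sigma$; if a set $X_\sigma$ is all of $[B]$, the earlier rounds choose an arbitrary element in that slot.

\paragraph{A short certificate.}
Let $W$ be the set of cells probed before round $r$. By perfect hashing~\cite{FKS84}, their addresses and contents can be stored in a table of $s=O(1+|W|)$ entries of $O(w)$ bits. A fixed procedure reads $O(1)$ entries and finds the content of a given address, or reports that the address is not in $W$. All other cells still have their initial contents. So, given $\omega$, round $r$ can be run by reading only this table and remembering its own writes.

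Let $\Pi$ be the set of table positions read, together with their contents. Under $\mu$ we have $\Ex|\Pi|=O(t_un)$ and $\Ex s=O(t_unDB)$. Given $(\omega,X)$, the variable $\Pi$ is a subset of a known set of size $s$. Its entropy is at most its cross-entropy with the distribution that includes each element independently with probability $\theta=1/(DB)$. Since $D\le B$ and $t_un=R/C$,
\[
H(\Pi\mid\omega,X)\le\Ex|\Pi|\log\frac1\theta+\Ex s\,\log\frac1{1-\theta}=O\Bigl(\frac{R\log B}{C}\Bigr).
\]
Listing the elements of $\Pi$ shows that $H(\Pi\mid\omega)=O(Rw/C)$.

For fixed $\omega$, we have $\Pi=\pi$ exactly when two conditions hold: $\pi$ is contained in the table of $X$, and the round for $a$, run against $\pi$, reads exactly the positions in $\pi$. The first condition concerns only $X$ and the second only $a$. Moreover, $O_\sigma$ is a function of $(\omega,\Pi,a)$. Put
\[
\Gamma_\sigma=(\omega,\ \Pi,\ O_\sigma,\ a_{<\sigma},\ X_{>\sigma}).
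\]
Given $a_{\le\sigma}$ and $X_{\ge\sigma}$, the remaining variables $a_{>\sigma}$ and $X_{<\sigma}$ are independent. Their distributions do not depend on slot $\sigma$ and are the same under $\mu$ and $\mu_\sigma$. Hence $(a_\sigma,X_\sigma,\Gamma_\sigma)$ has the product form required in Lemma~\ref{lem:one}, with $\mu^0$ induced by $\mu$ and $\mu^1$ by $\mu_\sigma$.

\paragraph{Choosing a slot.}
Under $\mu$ we have $H(a\mid X)\ge R(\log B-1)$ and $H(X\mid a)=R(B-1)$. Since $O_\sigma$ is a single bit, the chain rule gives
\begin{align*}
\sum_\sigma H(a_\sigma\mid\Gamma_\sigma)&\ \ge\ H(a\mid\omega,\Pi,X)-R\ \ge\ R(\log B-2)-H(\Pi\mid\omega,X),\\
\sum_\sigma H(X_\sigma\mid\Gamma_\sigma,a_\sigma)&\ \ge\ H(X\mid\omega,\Pi,a)\ \ge\ R(B-1)-H(\Pi\mid\omega).
\end{align*}
The deficits $\log B-H(a_\sigma\mid\Gamma_\sigma)$ and $B-H(X_\sigma\mid\Gamma_\sigma,a_\sigma)$ are nonnegative. So in some slot both are at most three times their average, that is, at most $6+O((\log B)/C)$ and $3+O(w/C)$, respectively. As $B=Cw^2$, this slot satisfies the hypotheses of Lemma~\ref{lem:one} when $C$ is large.

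Let $\mathcal E$ be the event that $O_\sigma$ is ``empty''. Then $\mu(\mathcal E)\ge19/20$, and the lemma gives $\mu_\sigma(\mathcal E)\ge3/40$. This exceeds the error probability $1/20$, a contradiction.
\end{proof}

\section{Block emptiness beyond logarithmic update time}\label{sec:zero}

We now prove Proposition~\ref{prop:B}, in four steps. We build a matrix out of levels that change at different speeds. We find a level whose cells are rarely probed. We approximate the event that all tests say ``empty'' by a polynomial in those cells. Finally, we bound the correlation of this polynomial with an auxiliary function from above and from below.

Assume that $t_q\le n/N^\delta$ and, without loss of generality, that $t_u=\lfloor\gamma\kappa(N)\rfloor$. Implied constants may depend on $\delta$ and on the constants in $w=\Theta(\log N)$, but not on $\gamma$. We take $N$ large once $\gamma\le 1$ is fixed. Put
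\[
\lambda=\log\log N,\qquad \tau=4t_u,\qquad m=\lfloor N^\delta\rfloor,\qquad \beta=8\lceil\log N\rceil^5,
\]
\[
L=\Bigl\lfloor\frac{\delta\log N}{\log\beta}\Bigr\rfloor,\qquad d=\Bigl\lceil\frac{200\,w\tau}{L\log m}\Bigr\rceil,\qquad z=\frac1{4dL}.
\]
Then $L=\Theta((\log N)/\lambda)$, and $d=\Theta(\tau/L)$ tends to infinity.

\subsection{The hard sequence.}
\begin{lem}\label{lem:sets}
There are sets $Y_1,\dots,Y_m\subseteq[L]\times[d]\times[m]$ with the following properties.
\begin{enumerate}
\item For every choice of elements $x_{\ell,b}\in[m]$, where $\ell\in[L]$ and $b\in[d]$, at least $m/2$ of the sets contain none of the triples $(\ell,b,x_{\ell,b})$.
\item For $x\in[m]^d$, let $\psi_\ell(x,i)=\prod_{b=1}^d\bigl(z-\mathbf 1[(\ell,b,x_b)\in Y_i]\bigr)$. For all $\ell$ and all $x\ne x'$,
\[
\Bigl|\frac1m\sum_{i=1}^m\psi_\ell(x,i)\,\psi_\ell(x',i)\Bigr|\le m^{-1/4}.
\]
\end{enumerate}
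\end{lem}
\begin{proof}
Put each triple into each set independently with probability $z$. In (1), each set qualifies with probability at least $1-dLz=3/4$. In (2), the summands are independent and lie in $[-1,1]$. They have mean zero, because a coordinate with $x_b\neq x_b'$ contributes a centered factor that is independent of all other factors. By Hoeffding's inequality, each of the $\exp((\log N)^{O(1)})$ conditions fails with probability $\exp(-\Omega(\sqrt m))$.
\end{proof}

\emph{Level} $\ell\in[L]$ of the matrix consists of the rows $(\ell,p,b,x)$ with $p\in[\beta^\ell]$, $b\in[d]$ and $x\in[m]$. We call $p$ a \emph{part}. In total there are at most $2\beta^Ldm\le k$ rows. The content of level $\ell$ is given by vectors $X_{y,p}\in[m]^d$: column $y$ has its ones in the rows $(\ell,p,b,X_{y,p}(b))$. To \emph{refresh} a level is to erase its content and load a new, uniformly random one. This takes at most $2nd\beta^\ell$ flips.

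A \emph{round} is specified by parts $p_1,\dots,p_L$, one in each level, and an \emph{assignment} $a\in[m]^n$. For each $i\in[m]$ it performs the test
\[
Z_i=\{(\ell,p_\ell,b,x)\mid(\ell,b,x)\in Y_i\},\qquad S_i=\{y\mid a(y)=i\}.
\]
The assignment is \emph{valid} if all $m$ blocks are empty. By Lemma~\ref{lem:sets}(1), at least a fraction $2^{-n}$ of the assignments is valid, whatever the contents and the parts.

Let $P_\ell=dL\beta^\ell$ for $0\le\ell\le L$. The hard sequence has $P_L$ rounds. Before round $r$ we refresh every level $\ell\in[L]$ for which $P_\ell$ divides $r-1$, in decreasing order of $\ell$. Each round uses independent uniform parts and a uniform valid assignment. The assignment is computed from the current matrix, the parts and an independent seed. There are at most $2nP_L$ flips, and each round is charged $t_un+mt_q\le2t_un$. So the expected total number of probes is at most $\tau nP_L$.

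\subsection{Isolating one level.}
Choose a round $r$ uniformly. Let $V_\ell$ be the set of cells probed from the start of the latest refresh of level $\ell$ until round $r$ begins, and let $V_0=\emptyset$. Then $V_0\subseteq V_1\subseteq\dots\subseteq V_L$. The probes that define $V_\ell$ lie within a uniformly random one of the $P_L/P_\ell$ periods of level $\ell$, so $\Ex|V_\ell|\le\tau nP_\ell$.

Round $r$ makes at most $\tau n$ probes in expectation, and the sets $V_\ell\setminus V_{\ell-1}$ are disjoint. We fix a level $\ell$ such that, in expectation, at most $\tau n/L$ of the probed cells lie in $W=V_\ell\setminus V_{\ell-1}$. By Markov's inequality, the following four bounds hold together with probability at least $1/2$:
\begin{gather}
|V_\ell|\le8\tau nP_\ell,\qquad|V_{\ell-1}|\le8\tau nP_{\ell-1},\label{eq:sizes}\\
\text{round $r$ makes at most $8\tau n$ probes, and probes at most $8\tau n/L$ cells of $W$.}\label{eq:probes}
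\end{gather}

Let $M=\beta^\ell$. Let $X$ be the content of level $\ell$ in round $r$, and let $p\in[M]$ be the part chosen in that level. We fix $r$, the randomness of the algorithm, and all other random choices except $X$, $p$ and the seed of round $r$, so that the probability of~\eqref{eq:sizes} and~\eqref{eq:probes} stays at least $1/2$. The memory before round $r$ and the sets $V_\ell$, $V_{\ell-1}$ and $W=W(X)$ are now functions of the uniformly distributed $X$. The memory before the latest refresh of level $\ell$ does not depend on $X$.

Call $(X,p)$ \emph{good} if~\eqref{eq:sizes} and~\eqref{eq:probes} hold for at least a quarter of the valid assignments. At least a quarter of all pairs are good. Hence at least an eighth of all $X$ have at least $M/8$ good parts. Classify these $X$ by a set $J$ of exactly $M/8$ good parts, and by the addresses and contents of the cells in $V_{\ell-1}$ before round $r$. There are at most $2^{3wv}$ sets of at most $v$ address--content pairs, and
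\[
3w\cdot8\tau nP_{\ell-1}=\frac{24w\tau dL}{\beta}\,nM\le nM .
\]
So there are at most $2^M2^{nM}$ classes. Let $G$ be the largest, and put
\[
R=n|J|=\frac{nM}8,\qquad T=8\tau R,\qquad h=\frac TL,\qquad s=8dLT .
\]
The class $G$ has three properties.
\begin{itemize}
\item Its density among all $X$ is at least $2^{-3-M-nM}\ge2^{-16R}$.
\item There is one memory state $\mathcal M$ such that, for every $X\in G$, the memory before round $r$ agrees with $\mathcal M$ outside $W(X)$.
\item For every $X\in G$ we have $|W(X)|\le s$, and $(X,p)$ is good for all $p\in J$.
\end{itemize}

From now on $X$ is uniform in $G$. Independently, $a=(a_p)_{p\in J}$ is a tuple of uniform assignments, which need not be valid. For each $p\in J$, run round $r$ with part $p$ and assignment $a_p$, starting each time from the memory for $X$. Let $F(X,a)=1$ if every one of these runs satisfies~\eqref{eq:probes} and replies ``empty'' to all its tests, and let $F(X,a)=0$ otherwise. By goodness, $\Ex_aF(X,a)\ge(2^{-n}/4)^{|J|}\ge4^{-R}$ for every $X\in G$. Define
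\[
\Psi(X,a)=\prod_{y\in[n],\ p\in J}\psi_\ell\bigl(X_{y,p},a_p(y)\bigr)\ \in[-1,1].
\]
The algorithm never errs. So $F(X,a)=1$ implies that every $a_p$ is valid, and then $\Psi(X,a)=z^{dR}$. Consequently
\begin{equation}\label{eq:corr}
\Ex[F\Psi]\ \ge\ \rho:=(z^d/4)^R,\qquad\text{where}\quad\log(1/\rho)=O(dR\lambda)=O(h\lambda).
\end{equation}

\subsection{A polynomial approximation.}
Let $\overline W(X)$ be the set of address--content pairs of the cells in $W(X)$. A \emph{patch} is a set $A$ of address--content pairs with distinct addresses. Given $a$, perform the $|J|$ runs above starting from $\mathcal M$ overwritten by $A$. We say that $a$ \emph{accepts} $A$ if
\begin{itemize}
\item each run ends within $8\tau n$ probes, probes at most $8\tau n/L$ addresses of $A$, and replies ``empty'' to all its tests; and
\item every address of $A$ is probed by some run.
\end{itemize}
In that case $|A|\le h$, and the set $U(a,A)$ of probed addresses outside $A$ has at most $T$ elements. None of this depends on $X$.

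If $A\subseteq\overline W(X)$ and $U(a,A)\cap W(X)=\emptyset$, then these runs coincide with the true ones, and $A$ is precisely the part of $\overline W(X)$ that the true runs probe. Conversely, if $F(X,a)=1$, then this part is an accepted patch with $U(a,A)\cap W(X)=\emptyset$. Thus
\begin{equation}\label{eq:F}
F(X,a)=\sum_{\substack{A\subseteq\overline W(X)\\ a\text{ accepts }A}}\mathbf 1\bigl[U(a,A)\cap W(X)=\emptyset\bigr].
\end{equation}
A set of size at most $s$ has at most $(es/h)^h$ subsets of size at most $h$. Since $s/h=8dL^2$, the sum has $2^{O(h\lambda)}$ terms. Put $\eta=\frac\rho2(es/h)^{-h}$, so that $\log(1/\eta)=O(h\lambda)$.

We use the following consequence of~\cite{BCWZ99}. For every $T$ and $0<\eta<1/2$, there is a real polynomial $g$ of degree $O(\sqrt{T\log(1/\eta)})$ with $g(0)=1$ and $|g(j)|\le\eta$ for all $j\in[T]$. In our case the degree is at most some integer $D=\Theta(\sqrt{Th\lambda})$. We have $h\le D\le T$ and
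\begin{equation}\label{eq:D}
D\lambda=O\bigl(\tau R\lambda^{3/2}/\sqrt L\bigr)=O(\gamma R\log N).
\end{equation}
Let $\Phi$ be obtained from~\eqref{eq:F} by replacing each indicator with $g(|U(a,A)\cap W(X)|)$. Then $|\Phi-F|\le\rho/2$ everywhere, and~\eqref{eq:corr} gives
\begin{equation}\label{eq:lower}
\Ex[\Phi\Psi]\ge\rho/2 .
\end{equation}

Write $g(j)=\sum_{i\le D}g_i\binom ji$. The coefficient $g_i$ is the $i$-th forward difference of $g$ at $0$, so $|g_i|\le2^i$. Let $\pi=(A,I)$ range over the pairs of a patch of size at most $h$ and a set of at most $D$ addresses. Define
\[
G_\pi=\{X\in G\mid A\subseteq\overline W(X),\ I\subseteq W(X)\}.
\]
Let $c_\pi(a)=g_{|I|}$ if $a$ accepts $A$ and $I\subseteq U(a,A)$, and let $c_\pi(a)=0$ otherwise. Then
\[
\Phi(X,a)=\sum_\pi c_\pi(a)\,\mathbf 1[X\in G_\pi],\qquad|c_\pi(a)|\le2^D .
\]
We count the terms of this sum once for fixed $a$ and once for fixed $X$:
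\begin{align}
\sum_\pi|c_\pi(a)|&\ \le\ \Lambda_1:=2^{3wh}(2eT/D)^D=2^{3wh+O(D\lambda)},\label{eq:L1}\\
\sum_\pi\frac{|G_\pi|}{|G|}&\ \le\ \Lambda_2:=(es/h)^h(es/D)^D=2^{O(D\lambda)}.\label{eq:L2}
\end{align}
In~\eqref{eq:L1}, only the $h$ cells of the patch cost $O(w)$ bits each. The $D$ addresses in $I$ cost $O(\lambda)$ bits each, because they come from a set determined by $a$ and $A$. The last step depends on this saving.

\subsection{Bounding the correlation.}
\begin{lem}\label{lem:bias}
If a set $G'$ has density at least $m^{-dR/4}$ among all $X$, then
\[
\Ex_a\bigl|\Ex_{X\in G'}\Psi(X,a)\bigr|\le2m^{-R/16}.
\]
\end{lem}
\begin{proof}
The $R$ values $a_p(y)$ are independent, so
\[
\Ex_a\bigl(\Ex_{X\in G'}\Psi(X,a)\bigr)^2=\Ex_{X,X'\in G'}\prod_{y\in[n],\ p\in J}\ \frac1m\sum_{i=1}^m\psi_\ell(X_{y,p},i)\,\psi_\ell(X'_{y,p},i).
\]
Each factor has absolute value at most $1$. If $X$ and $X'$ differ in at least $R/2$ of the $R$ coordinates, Lemma~\ref{lem:sets}(2) bounds the product by $m^{-R/8}$. For fixed $X$, the remaining $X'$ have density at most $2^Rm^{-dR/2}$. They therefore form at most a fraction $2^Rm^{-dR/4}\le m^{-R/8}$ of $G'$. So the second moment is at most $2m^{-R/8}$, and the Cauchy--Schwarz inequality gives the claim.
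\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Call $\pi$ \emph{small} if $|G_\pi|/|G|<\rho/(4\Lambda_1)$. By~\eqref{eq:L1}, the small terms together contribute at most $\rho/4$ to $\Ex[\Phi\Psi]$.

If $\pi$ is not small, then $G_\pi$ has density at least $2^{-16R}\rho/(4\Lambda_1)=2^{-3wh-O(D\lambda)}$ among all $X$. The choice of $d$ gives $3wh=24w\tau R/L\le\frac18dR\log m$. By~\eqref{eq:D}, and because $d$ tends to infinity, $D\lambda=o(dR\log m)$. Hence Lemma~\ref{lem:bias} applies to $G_\pi$. By~\eqref{eq:L2}, these terms together contribute at most $2^D\Lambda_2\cdot2m^{-R/16}$.

Comparing with~\eqref{eq:lower}, we obtain
\[
m^{R/16}\ \le\ 2^{D+3}\Lambda_2/\rho\ =\ 2^{O(D\lambda)}\ =\ N^{O(\gamma R)}.
\]
Since $m=\lfloor N^\delta\rfloor$, this is false when $\gamma$ is small enough.
\end{proof}

\section{Queries with addition and repeated matrices}\label{sec:sums}

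Addition and self-joins are two of the directions left open in~\cite{MRV26}. We treat them for dynamic evaluation with lookups. All algorithms in this section have zero error.

\subsection{Lookups.}
Consider a sum $Q=Q_1+\dots+Q_r$ of CQs of equal arity, possibly with self-joins. Over $\bbB$ we assume, as we may, that every term is a core and that there is no homomorphism between distinct terms. The Boolean case of the following classification is known under OMv~\cite{BKS18}.

\begin{thm}\label{thm:lookup}
Let $\cK$ be one of $\bbB,\bbN,\mathbb Z,\mathbb Q,\mathbb R$. If every term of $Q$ is t-hierarchical, then $Q$ admits constant update and lookup time. Otherwise, both bounds of Theorem~\ref{thm:main} hold with lookup time in place of delay. The same is true for every \sumLang query, written as a sum of CQs.
\end{thm}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bound in the matrix setting, give dimension $N$ to all size symbols other than $1$ and drop the isolated quantified variables. This leaves a positive coefficient on each term, which does not affect the argument.

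Let $P=Q_1$ not be t-hierarchical. Then $P$ has variables $x,y$ satisfying~\eqref{eq:pair} such that $y$ is quantified, and either $x$ is free or some atom contains $x$ but not $y$. Let $\db=\db(\mE,Z,S)$ be built from $P$. Let $\bar d_i$ be the image of the head of $P$ under $\nu_{ij}$; it does not depend on $j$. Let $n_i$ be the number of straight homomorphisms that map the head to $\bar d_i$. The block is nonempty exactly when $n_i>0$ for some $i\in Z$. We show how to decide whether $n_i>0$ with $O(1)$ lookups in $O(1)$ databases that can be maintained with constant overhead. This gives the conclusion of Lemma~\ref{lem:reduction}, with a larger $c_0$, and hence the theorem.

Let $f$ be a homomorphism from a term $Q_l$ to $\db$ that maps the head to $\bar d_i$. Taking tags turns $f$ into a homomorphism $\hat f\colon Q_l\to P$. Over $\bbB$, this forces $l=1$ and makes $\hat f$ an automorphism, so $f\circ\hat f^{-1}$ is straight. A single lookup therefore suffices.

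For the other semirings we use interpolation, as is usual for counting problems~\cite{CM16}. Let $I$ be a set of atoms of $P$, and let $\bar c$ assign a positive integer $c_v$ to each variable of $P$. Obtain $\db_{I,\bar c}$ by keeping the tuples that come from atoms in $I$ and replacing each value with tag $v$ by $c_v$ copies. Tuples are copied in all ways, independently in each position. The value of $Q$ at the first copy of $\bar d_i$ is a polynomial in $\bar c$ of bounded degree. Indeed, each $f$ such that $\hat f$ maps all atoms into $I$ contributes $\prod_uc_{\hat f(u)}$, where $u$ ranges over the quantified variables of its term.

From $O(1)$ choices of $\bar c$ we compute the coefficient of $\prod_vc_v$, where $v$ ranges over the quantified variables of $P$. Inclusion--exclusion over $I$ then counts the $f$ for which $\hat f$ is onto the atoms of $P$ and restricts to a bijection between the quantified variables. For each such map $\hat f$, these $f$ are exactly the compositions $\nu\circ\hat f$ with $\nu$ a straight homomorphism that maps the head to $\bar d_i$. The identity of $P$ is one such map. So the number computed is a positive multiple of $n_i$.
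\end{proof}

\subsection{Lookups and enumeration together.}
A stored sparse matrix offers both access to an entry and iteration over its nonzero entries. Call a matrix query \emph{fully maintainable} if it admits constant update time, constant lookup time and constant delay, with $w=\Theta(\log N)$.

\begin{thm}\label{thm:full}
Let $\mQ$ be any \conjLang query and let $Q$ be its CQ.
\begin{enumerate}
\item Over $\bbB$, the query $\mQ$ is fully maintainable if and only if it is equivalent over $\bbB$ to a \qhLang query.
\item Over $\bbN$, it is fully maintainable if and only if, in addition, $Q$ is t-hierarchical.
\end{enumerate}
In all other cases, one of the three costs is $\Omega(\kappa(N))$.
\end{thm}
\begin{proof}
Over $\bbB$ the upper bound follows from Proposition~\ref{prop:upper}. Over $\bbN$ the answers are those of the Boolean query on the supports of the relations. We enumerate these and look up their values.

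Our reductions only insert absent tuples with annotation $1$, so their Boolean lower bounds hold over $\bbN$ as well. If $Q$ is not t-hierarchical, Theorem~\ref{thm:lookup} gives the bound over $\bbN$. It remains to prove the bound over $\bbB$ when the core $P$ of $Q$ is not q-hierarchical. By Theorem~\ref{thm:lookup}, we may assume that $P$ is t-hierarchical. Then $P$ has two free variables $x,y$, and $\at(x)$ and $\at(y)$ are neither nested nor disjoint. Let $e$ be an atom that contains both.

Consider a homomorphism $f$ from $P$ to $\db(\mE,Z,S)$, and the map $\hat f$ on variables obtained by taking tags. If $\{\hat f(x),\hat f(y)\}=\{x,y\}$, then $\hat f\circ\hat f$ fixes the head and is an automorphism. So $\hat f$ permutes the variables and the atoms, and $f\circ\hat f^{-1}$ is straight. Hence an answer with the two tags $x$ and $y$ exists exactly when the block is nonempty.

For every other $f$, the atom $\hat f(e)$ does not contain both $x$ and $y$, because $e$ is binary. Such atoms contribute $O(k+|S|)$ tuples, and the tuple $f(e)$ determines the answer. So there are only $O(k+|S|)$ other answers, and enumerating one more than this bound decides the test. With $t=t_u+t_d$, we obtain an $(O(t),O(kt))$-algorithm for block emptiness. Proposition~\ref{prop:B} with $\delta=1/8$ gives $t=\Omega(\kappa(N))$.
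\end{proof}

\begin{exa}
Multiplying each entry of a matrix by its row sum and its column sum is the query $H(x,y)\gets\exists u,v.\,E(x,y)\wedge E(x,u)\wedge E(v,y)$. It is not q-hierarchical, yet it is fully maintainable over $\bbN$, since it is t-hierarchical and its core is $E(x,y)$.
\end{exa}

\begin{exa}\label{ex:padding}
Lookups cannot be dropped from Theorem~\ref{thm:full}. Over $\bbB$, the CQ of $(\mE\cdot\ms)\cdot\ms^T$ is a core that is not t-hierarchical. Nevertheless it admits constant update time and constant delay, by a device used in~\cite[Section~10]{MRV26}. Enumerate the q-hierarchical join $E(x,y)\wedge S(y)$. When a row $x$ appears for the $j$-th time, output it together with the $j$-th element of $S$. At the end, complete the rows that are unfinished.
\end{exa}

\section{Conclusions and future work}\label{sec:concl}

We have shown that the boundary drawn by the q-hierarchical queries, and by \qhLang, does not depend on any hardness conjecture. For a self-join-free query outside it, constant update time forces a delay that is almost linear in the database. For zero-error algorithms in characteristic zero, the same holds with logarithmic update time.

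Three questions remain. The first is whether the threshold $\kappa(N)$ can be raised to $(\log N/\log\log N)^2$, the scale now reached for the multiphase problem~\cite{Ko26a} and for range parity~\cite{RP26}. The second is to classify enumeration without lookups in the presence of self-joins, where Example~\ref{ex:padding} shows that new tractable cases appear. The third concerns the static dichotomy for free-connex queries~\cite{BDG07}. Our proofs rely on updates and say nothing about it.

\appendix
\section{Omitted proofs from Section~\ref{sec:prelim}}\label{app:upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $Q$ be t-hierarchical, and choose a quantified variable $y$ for which $\at(y)$ is minimal under inclusion. Every variable that occurs in one atom of $\at(y)$ occurs in all of them. Replace these atoms by a stored view that multiplies them and sums over $y$. This preserves both hierarchy conditions.

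An update changes $O(1)$ summands of the view. Each affected sum can be maintained in time $O(\log N)$ with a balanced tree of partial sums, or in constant time if $\cK$ is sum-maintainable. Repeating the construction leaves a query without quantified variables over relations and views, in which an update changes $O(1)$ tuples.

A lookup now multiplies $O(1)$ stored values. If $Q$ is q-hierarchical, then so is the remaining query. Without zero divisors, its answers are the join of the supports of its relations. The algorithm of~\cite{BKS17} maintains this join with constant update time and constant delay. In the matrix setting, isolated quantified variables contribute a fixed factor, and isolated free variables are enumerated by nested loops.
\end{proof}

\end{document}
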